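# A Parameterized Algorithm for Planar Strong Connectivity Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of making a planar digraph strongly connected by adding at most $k$ arcs so that it remains planar. The problem was recently shown to be fixed-parameter tractable when the input is connected and comes with an embedding that must be preserved, and the case without a prescribed embedding was left open. We settle this case with a deterministic algorithm running in time $2^{O(k^3)}n^{O(1)}$. The algorithm handles all planar digraphs, connected or not, and works whether pairs of opposite arcs are allowed or forbidden.

## 1 Introduction

A digraph is *strongly connected* if each of its vertices can be reached from every other one. Finding few new arcs that give a digraph this property is a basic problem in network design. For networks laid out in the plane, such as systems of one-way streets, it is natural to require that the result can still be drawn without crossings. This leads to Planar Strong Connectivity Augmentation (Planar SCA): given a planar digraph $D$ and an integer $k$, can one add at most $k$ arcs so that the result is planar and strongly connected? In the *oriented* version, neither $D$ nor the result may have two arcs joining the same pair of vertices.

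Without planarity the problem is well understood. Eswaran and Tarjan [8] solved it in polynomial time. If only prescribed arcs may be added, it is NP-hard but fixed-parameter tractable in $k$ [11], even in single-exponential time [12]. Augmentation under planarity constraints has been studied at least since Kant and Bodlaender [10] proved it NP-hard for biconnectivity; the same holds for 2-edge-connectivity [15].

Much less is known about the parameterized complexity of these constrained problems. Bessy, Gonçalves, Reinald and Thilikos [3] recently showed that oriented Planar SCA is NP-hard even when $k$ is unlimited. They also gave a $2^{O(k)}n^{O(1)}$ algorithm for the *plane* variant, in which $D$ is connected and has an embedding that must be preserved, and they asked for an algorithm for the case in which the embedding is not fixed. A planar digraph can have exponentially many embeddings, and to our knowledge nothing better than trying all $n^{O(k)}$ sets of arcs was known for this case.

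**Contribution.** We show that Planar SCA can be solved deterministically in time $2^{O(k^3)}n^{O(1)}$ (Theorem 14). The result covers both versions and does not require $D$ to be connected.

The algorithm works bottom-up along the blocks of $D$ and their SPQR-trees. For each part of $D$ it marks $2^{O(k^2)}$ vertices that suffice as endpoints of new arcs, whatever the rest of the graph looks like. The difficulty lies in the rigid nodes. A subgraph hanging from a cut vertex can be placed in any of the faces around that vertex, and there may be arbitrarily many. All new arcs leaving the subgraph must then use the chosen face, so they cannot be selected independently. Our main structural step shows that, outside polynomially many faces in $k$, such a subgraph can be rewired so that it acts like a single arc. The remaining choices can then be made by path computations.

Several ingredients come from earlier work. Bessy et al. [3] bound the number of faces with many changes of direction, shift new arcs along face boundaries, and choose the permitted arcs of each face at random. Lemmas 4(a) and 5 are versions of their first two arguments. Lemma 6 is due to Koana and Kumabe [12]. Chaplick et al. [6] reduce upward planarity testing to a subprocedure for rigid nodes, in which the few children containing a source are treated separately from the others, and we use the same division. We also use small representatives of boundaried graphs [2], color-coding [1] and random separation [5].

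**Paper Organization.** Section 2 fixes terminology, and Section 3 proves three lemmas on faces and walks. Section 4 reduces the problem to a subprocedure for rigid nodes, which is given in Section 5.

## 2 Preliminaries

### 2.1 Digraphs and Solutions

Parallel and opposite arcs are allowed, and loops created by an operation are deleted unless we say otherwise. A *mixed graph* may also have *silent edges*. These are undirected edges that count for planarity but never for reachability.

We write $x\leadsto y$ if $x$ reaches $y$. If $x\leadsto y$ but not $y\leadsto x$, then $x$ is *below* $y$ and $y$ is *above* $x$. A *terminal component* is a strong component that no arc enters (a source component) or that no arc leaves (a sink component). Paths and walks "from $x$ to $y$" are directed. Connectivity, blocks and "$x$–$y$ paths" refer to the underlying undirected graph.

To treat both versions at once, we let the input include a set of *blocked* pairs, each consisting of the two ends of an arc of $D$. A *solution* is a set $X$ of at most $k$ new arcs, called *links*, such that no link joins a blocked pair and $D+X$ is planar and strongly connected. We assume $k\ge1$ and that $D$ has $n\ge 3$ vertices. The oriented version is obtained by blocking all adjacent pairs, because of the following observation (compare [4]).

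**Observation 1.** *If there is a solution, then there is one in which no two links join the same pair.*

*Proof.* Take a minimum solution $X$ with the fewest pairs of opposite links, and suppose that $xy,yx\in X$. After deleting both, neither of $x,y$ reaches the other, by minimality. Every vertex still reaches one of them and is reached from one of them. Hence what remains consists of two strong components, containing $x$ and $y$ respectively, with no arc between them. One of them, say that of $y$, contains a neighbor $y'$ of $y$. Replacing $yx$ by $y'x$ gives a solution with fewer opposite pairs. It is planar because the two components can be drawn with $x$, respectively the edge $yy'$, on the outer face. ∎

### 2.2 SPQR-trees

The SPQR-tree of a block, rooted at one of its edges, can be computed in linear time [7, 9]. Each non-root node has two *poles* and a *pertinent graph*. For a Q-node this graph is a single edge. For an S-node or a P-node it is the series or parallel composition of the pertinent graphs of the children, and we may assume that there are two children.

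An R-node has a *skeleton* $S$, which is a simple 3-connected planar graph. One edge $e_0$ of $S$ joins the poles and stands for the rest of the block. The pertinent graph is obtained from $S-e_0$ by replacing each edge by the pertinent graph of a child. The embedding of $S$ is unique up to reflection. Every face of $S$ is bounded by an induced cycle, and two faces meet in at most one vertex or one edge with its ends.

### 2.3 Representatives and Splitters

A *$t$-boundaried graph* has $t$ distinct vertices labeled $1,\dots,t$. The graph $J\oplus E$ is obtained from two such graphs by identifying vertices with equal labels.

**Proposition 2** ([2]). *There is a constant $c$ such that, for every planar $t$-boundaried graph $E$, some simple $t$-boundaried graph $E'$ with at most $ct$ vertices has the following property: for every $t$-boundaried graph $J$, the graph $J\oplus E$ is planar if and only if $J\oplus E'$ is planar.*

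This is the linear bound of [2] on the size of representatives, applied to the minors $K_5$ and $K_{3,3}$ after subdividing the edges between labeled vertices.

**Proposition 3** ([14]). *Given $m$ and $r$, one can compute in polynomial time a family of $r^{O(1)}\log m$ maps from $[m]$ to $[r^2]$ such that every set of at most $r$ elements is mapped injectively by one of them.*

## 3 Faces and Walks

Let $\varphi$ be a face of a connected plane digraph. Walk once around $\varphi$, skip the arcs that lie inside a strong component, and record whether each other arc is traversed forwards or backwards. We denote the number of changes in this cyclic sequence by $2p(\varphi)$. If $p(\varphi)\le 1$, then $\varphi$ has a *bottom* $s$ and a *top* $t$ such that, along both sides of $\varphi$ from $s$ to $t$, every vertex reaches the next one. For $p(\varphi)=0$ we take $s=t$.

**Lemma 4.** *Let $\Gamma$ be a connected plane digraph with at most $\sigma$ terminal components, where $\sigma\ge2$.*

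*(a) We have $\sum_\varphi \max\{p(\varphi)-1,0\}\le\sigma-2$.*

*(b) For each vertex $r$, at most $2\sigma^2$ faces contain $r$, a vertex below $r$, and a vertex above $r$.*

*Proof.* (a) Contract a spanning tree of each strong component, keeping the loops. This changes no value $p(\varphi)$. Now delete the loops one at a time. Each deletion merges two faces and concatenates their sequences. If both sequences are nonempty, at most two changes are lost, so the sum does not decrease.

We may therefore assume that $\Gamma$ is acyclic, with $n'\ge2$ vertices, $m'$ arcs and $f'$ faces. Then $p(\varphi)\ge1$ for every face. Each of the $2m'$ angles is either a change of its face or lies between an entering and a leaving arc. A vertex that is neither a source nor a sink has at least two angles of the second kind. Thus $\sum_\varphi p(\varphi)\le m'-n'+\sigma=f'-2+\sigma$.

(b) Every vertex below $r$ is reached from a source component by a path of vertices below $r$. Hence these vertices induce at most $\sigma$ connected components, and the same holds for the vertices above $r$. If three faces met $r$ and the same two components, placing a vertex in each of the faces would give a planar graph with a $K_{3,3}$ minor. ∎

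The next lemma moves the ends of arcs along a face.

**Lemma 5.** *Let $G$ be a strongly connected plane mixed graph, and let $F$ be a face of a 2-connected subgraph $B$. Let $x_0,\dots,x_m$ be a path on the boundary of $F$ with $x_i\leadsto x_{i+1}$ in $B$ for all $i$. Suppose that all edges drawn inside $F$ with an end at $x_1,\dots,x_{m-1}$ are arcs, and order these ends along the path. Then some initial segment of the ends can be moved to $x_0$, and the others to $x_m$, so that the graph stays plane and strongly connected.*

*Proof.* Let the ends lie at the vertices $y_1,\dots,y_\ell$. Let $G_j$ be the plane graph in which the first $j$ ends are moved to $x_0$ and the others to $x_m$. Let $R_j$ be the set of vertices reached from $x_m$ in $G_j$. If $x_0\in R_j$, then all $x_i$ lie in one strong component of $G_j$, and so $G_j$ is strongly connected. Suppose that $x_0\notin R_j$ for every $j$.

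Choose $j$ minimum with $y_{j+1},\dots,y_\ell\in R_j$. We claim that none of $y_1,\dots,y_j$ lies in $R_j$. Otherwise $y_j\in R_j$. Paths from $x_m$ in $G_j$ avoid $x_0$, and hence the arc with the $j$-th end, so $R_j\subseteq R_{j-1}$. This contradicts the choice of $j$.

Now let $ab$ be an arc of $G$ with $a\in R_j$. By the claim, its tail in $G_j$ is $a$ or $x_m$. Its head in $G_j$ therefore lies in $R_j$ and is not $x_0$. So either this head is $b$, or $b=y_i$ with $i>j$. In both cases $b\in R_j$. Thus no arc of $G$ leaves $R_j$, a contradiction. ∎

Koana and Kumabe [12] prove the following lemma when $T$ is the set of sources and sinks of an acyclic digraph. Their argument applies in general.

**Lemma 6.** *Let $G$ be a strongly connected digraph, $T$ a set of vertices, and $X$ a set of arcs. Suppose that in $G-X$ every vertex reaches $T$ and is reached from $T$. Then there is a collection of walks from $T$ to $T$, without inner vertices in $T$, that uses each arc of $X$ at most once in total and whose pairs of ends form a strongly connected digraph on $T$.*

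*Proof.* We may assume $|T|\ge2$. By adding copies of paths of $G-X$ from or to $T$, we make in-degree and out-degree equal at every vertex outside $T$. Mader's theorem [13] states that, at a vertex $z$ with equal degrees in a strongly connected digraph, the entering and leaving arcs can be paired so that replacing each pair $az,zb$ by $ab$ and deleting $z$ preserves strong connectivity. Apply it to all vertices outside $T$. The remaining arcs represent the required walks. ∎

## 4 General Algorithm

A *piece* is a subgraph $H$ of $D$ with a *boundary* $\partial H$ of one or two vertices, such that $H$ contains every arc of $D$ incident to its *interior* $\operatorname{int}H=V(H)\setminus\partial H$. A *completion* of $H$ is any planar, strongly connected mixed graph $G\supseteq H$ with the following two properties.

- **C1.** The edges outside $H$ with an end in $\operatorname{int}H$ are at most $k$ arcs, and none of them joins a blocked pair. We call them the *links* of $G$.
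- **C2.** If $\partial H=\{u,v\}$, then $G-\operatorname{int}H$ contains a $u$–$v$ path that uses no arc of $H$.

The part of $G$ outside $H$ is arbitrary and need not resemble $D$. A link with an end outside $V(H)$ is a *stub*. A completion $G'$ *improves* $G$ if $G'-\operatorname{int}H=G-\operatorname{int}H$, it has at most as many links as $G$, and every vertex outside $H$ has at most as many entering stubs and at most as many leaving stubs as in $G$.

We use the following consequence repeatedly. Let $H'\subseteq H$ be pieces with $\operatorname{int}H'\subseteq\operatorname{int}H$, and let $G$ be a completion of both. Improving $G$ for $H'$ also improves it for $H$, and creates no new link ends outside $V(H')$.

A family $\mathcal Z$ of subsets of $\operatorname{int}H$ is *adequate* if every completion is improved by one whose link ends in $\operatorname{int}H$ all lie in one member of $\mathcal Z$. A set $M$ is a *marking* of $H$ if $\{M\}$ is adequate.

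**Lemma 7.** *There is a function $g(k)\in2^{O(k^2)}$ such that, from an adequate family $\mathcal Z$ of sets of size at most $z$, a marking of size at most $g(k)$ can be computed in time $|\mathcal Z|\,(z+k)^{O(k)}\,2^{O(k^2)}n^{O(1)}$.*

*Proof.* A *draft* is a set $Y$ of at most $k$ unblocked links, each with an end in $\operatorname{int}H$, in which every stub ends at its own new labeled vertex. We regard $H+Y$ as a boundaried graph whose labeled vertices are $\partial H$ and these new vertices. The draft is *sound* if every interior vertex reaches a labeled vertex and is reached from one. Its *type* consists of $|Y|$, the number and directions of its stubs, and the reachability relation on the labeled vertices.

Enumerate the sound drafts whose interior ends lie in one member of $\mathcal Z$. For each type and each simple boundaried graph $E'$ on at most $c(k+2)$ vertices, store one draft $Y$ of that type with $(H+Y)\oplus E'$ planar, if there is one. There are $2^{O(k^2)}$ such pairs. Let $M$ consist of the interior ends of the stored drafts.

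Consider a completion whose link ends lie in a member of $\mathcal Z$. After subdividing its stubs, it has the form $(H+Y)\oplus E$ with $Y$ sound and $E$ planar. Take $E'$ from Proposition 2, and let $Y'$ be the draft stored for $E'$ and the type of $Y$. Then $(H+Y')\oplus E$ is planar. It is strongly connected because $Y'$ is sound and has the same type as $Y$. Undoing the subdivisions gives the required improvement. ∎

Root each connected component of $D$ at a vertex. For a vertex $w$, let $H^w$ consist of $w$ and all blocks below it in the block-cut tree. This is a piece with boundary $\{w\}$. Root the SPQR-tree of each block at an edge incident to the topmost vertex of the block. For a node $\mu$, let $H_\mu$ be its pertinent graph together with $H^w$ for every vertex $w$ of that graph other than the poles. This is a piece whose boundary consists of the poles. We compute a marking of size at most $g(k)$ for all these pieces, bottom-up.

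**Q-, S- and P-nodes.** The interior of a Q-node is empty. The piece of a P-node is the union of the pieces of its children. The piece of an S-node with middle vertex $w$ is the union of the pieces of its children and $H^w$. In both cases $H_\mu$ is the union of at most three pieces, none of which meets the interior of another, and a completion of $H_\mu$ is a completion of each of them. Let $Z$ consist of their markings and of their boundary vertices in $\operatorname{int}H_\mu$. Improving for these pieces one after the other shows that $\{Z\}$ is adequate, and we apply Lemma 7.

**Blocks and cut vertices.** The same step combines the root edge $uv$ of a block, the child of the root (if any) and $H^v$ into a piece with boundary $\{u\}$. The edge $uv$ provides the path required by C2 for the child. The step also merges the blocks below a vertex, and finally the components of $D$, one at a time.

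**R-nodes.** An *R-node subprocedure* receives an R-node $\mu$, markings of size at most $g(k)$ for its children, and such markings for the pieces $H^w$ of the skeleton vertices $w$ other than the poles. It returns an adequate family for $H_\mu$, to which we apply Lemma 7.

**Lemma 8.** *If there is an R-node subprocedure that runs in time $2^{O(k^3)}n^{O(1)}$ and returns sets of size $2^{O(k^2)}$, then Planar SCA can be solved in time $2^{O(k^3)}n^{O(1)}$.*

*Proof.* After $O(n)$ steps as above we have a marking $M$ of $D$, viewed as a piece with a single boundary vertex $r$. The completions of this piece without further vertices are exactly the graphs $D+X$ for solutions $X$. It remains to try all sets of at most $k$ links on $M\cup\{r\}$. ∎

## 5 An R-node Subprocedure

Fix an R-node $\mu$ with poles $u,v$ and skeleton $S$, and let $H=H_\mu$. For an edge $e\ne e_0$ of $S$, let $B_e$, $H_e$ and $M_e$ be the pertinent graph, the piece and the marking of the corresponding child. Let $M^w$ be the marking of $H^w$.

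A *branch* at a vertex $w\notin\{u,v\}$ of some $B_e$ is a connected component of $H^w-w$. It is a *token* with *root* $w$ if it is strongly connected together with $w$. A token adds nothing to reachability, but it can matter, since a link that is blocked at $w$ may be attached to the token instead.

### 5.1 Ports and Zones

We may assume that at most $2k$ terminal components of $H$ avoid $u$ and $v$. Otherwise $H$ has no completion and we return the empty family.

An edge $e\neq e_0$ is *good* if, within $H_e$, every vertex reaches a pole of $e$ and is reached from one. The following vertices of $S$ are the *ports*:

- the poles $u$ and $v$;
- the ends of the edges that are not good;
- the vertices with a branch that is not a token;
- one vertex from each terminal component of $H$ that meets $V(S)$.

If $e$ is not good, then $\operatorname{int}H_e$ contains a terminal component of $H$, and so does every branch that is not a token. Hence there are $O(k)$ ports.

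An edge of $S$ is *special* if both its ends are ports, and *plain* otherwise. In particular, $e_0$ is special and all plain edges are good. Let $K$ be the union of $V(S)$ and the pieces $H_e$ of the plain edges.

**Lemma 9.** *(a) The poles of a plain edge $e$ can be named $s_e,t_e$ so that $s_e\leadsto x\leadsto t_e$ in $H_e$ for every vertex $x$ of $H_e$.*

*(b) Within $K$, every vertex reaches a port and is reached from a port.*

*Proof.* (a) Since $e$ is good, it suffices to show that one pole reaches the other. Otherwise $H_e$ would consist of two strong components with no arc between them, but $H_e$ is connected.

(b) By (a) and symmetry, it suffices to show that each $x\in V(S)$ reaches a port in $K$. In $H$, the vertex $x$ reaches a sink component. That component contains a port, or it lies inside an edge that is not good or a branch that is not a token, and these can only be entered through ports. A shortest path from $x$ to a port lies in $K$. ∎

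Every branch at a non-port vertex of $K$ is a token. We call these tokens *free*.

We turn $S$ into a plane digraph $\Gamma$. A plain edge $e$ becomes the arc $s_et_e$, with the opposite arc drawn next to it if $t_e\leadsto s_e$ in $H_e$. A special edge is subdivided by a new sink. Reachability between vertices of $S$ is the same in $\Gamma$ as in $K$. By Lemma 9(b), $\Gamma$ has $O(k)$ terminal components. We view each face of $S$ as a face of $\Gamma$.

A face $\varphi$ of $S$ is *special* if it contains two ports, or $p(\varphi)\ge2$, or it contains a port $r$ together with vertices below and above $r$. Otherwise it is *plain*. By Lemma 4 there are $O(k^3)$ special faces. A plain face has only plain edges. It has a bottom and a top, which we choose so that its port, if it has one, is one of them.

The *breakpoints* of a plain face are its bottom and top. The breakpoints of a special face are its ports and one vertex of $S$ at each change of direction that does not occur at a new sink. Thus every face has at least one and at most $O(k)$ breakpoints. Two consecutive breakpoints are joined by a special edge or by a *stretch*. A stretch is a sequence $q_0,\dots,q_m$ of vertices joined by plain edges, with $q_i\leadsto q_{i+1}$ in $K$ for all $i$.

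The *zone* of $\varphi$ consists of the vertices at distance at most $6k+2$ from a breakpoint along $\varphi$, and of the edges of $\varphi$ with both ends among these vertices. It has size $O(k^2)$.

### 5.2 Normalizing a Completion

This subsection is used only in the analysis. Let $G$ be a completion of $H$, fix a plane drawing of $G$, and let $W$ be a path as in C2. The graph $B=W\cup\bigcup_{e\ne e_0}B_e$ is 2-connected. Each face of $B$ is an inner face of some $B_e$ or corresponds to a face $\varphi$ of $S$. We call it plain or special according to $e$ or $\varphi$.

**Lemma 10.** *(a) Along the boundary path of a face of $B$ that corresponds to a stretch, every vertex reaches the next one in $B$.*

*(b) Every plain face $F$ of $B$ has vertices $s,t$ with $s\leadsto x\leadsto t$ in $B$ for all $x$ on $F$. It contains at most one port, and that port is $s$ or $t$. If $F$ corresponds to a face of $S$, then $s$ and $t$ are its breakpoints.*

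*Proof.* For a plain edge $e$, the digraph $B_e$ has at most two terminal components by Lemma 9(a). By Lemma 4(a), each of its faces has a bottom and a top. On a face containing $s_e$ or $t_e$, this pole can serve as the bottom or the top, respectively. This gives (b) for the inner faces of $B_e$. It also shows that along both outer paths of $B_e$ from $s_e$ to $t_e$ every vertex reaches the next one. If a stretch traverses $e$ from $t_e$ to $s_e$, then all of $B_e$ lies in one strong component of $B$. This gives (a). For the plain faces of $S$, statement (b) follows from Lemma 9(a). ∎

To *dissolve* a free token is to contract it into its root. This keeps the graph plane and strongly connected, but a link with an end in the token may become blocked. A dissolved token can later be *put back*, without links, at its root. We first dissolve all free tokens that contain no link end, which leaves at most $2k$ free tokens. We then perform three steps.

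**Step 1: Moving links into the zones.** Consider in turn each face $\varphi$ of $S$ and each stretch $q_0,\dots,q_m$ of $\varphi$ that is not contained in the zone. Let $F$ be the corresponding face of $B$.

Call an index $i$ *busy* if some link drawn in $F$ has an end in a token at $q_i$, or in $H_e$ for one of the two edges $e$ of $\varphi$ at $q_i$. Each link end makes at most three indices busy. So there are indices $i\in[1,6k+1]$ and $j\in[m-6k-1,m-1]$ that are not busy. Dissolve the free tokens drawn in $F$ whose roots lie strictly between $q_i$ and $q_j$. Then apply Lemma 5 to the boundary path from $q_i$ to $q_j$, as Lemma 10(a) permits.

No moved link is blocked. Indeed, since $\varphi$ is an induced cycle, the neighbors of $q_i$ in $H$ that lie in $F$ or on its boundary belong to the two pieces at $q_i$ or to tokens at $q_i$. These contain neither $q_j$ nor an unmoved end of a link drawn in $F$. The same holds for $q_j$.

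After this step, all link ends on the boundary of $F$ that belong to links drawn in $F$, and all roots of free tokens drawn in $F$, lie in the zone of $\varphi$. Here an inner vertex of $B_e$ counts as lying in the zone if $e$ does.

**Bypasses.** Next we replace the contents of the plain faces by simple gadgets. A *bypass* from $x$ to $y\ne x$ with *root* $r$ consists of a new vertex $z$, the arcs $xz$ and $zy$, and a silent edge $zr$. We also allow bypasses without a root, which have no silent edge. There are two sorts.

A *token bypass* has as its root $w$ the root of a free token. Its *cost* is the number of its ends different from $w$. Any free token at $w$ can *realize* it, as follows. Draw the token along the silent edge so that a neighbor $z'$ of $w$ takes the place of $z$, and use the links $xz'$ and $z'y$, omitting one whose other end is $w$. These links are not blocked, and their number equals the cost.

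A *cluster bypass* has a port as its root or has no root, and each of its ends is the root or a non-port vertex of $K$. Its *kind* records the root and which end, if any, equals the root.

To explain how cluster bypasses are realized, dissolve all free tokens drawn in plain faces of $B$. A *cluster* is a connected component $Q$ of $G-V(B)$ drawn in a plain face $F$. Its *root* $r$ is the port on $F$, if there is one. All edges between $Q$ and the non-port vertices of $F$ are links, and we call them *legs*.

The legs are ordered along $F-r$. If we attach an initial segment of them to a vertex $x$ and the rest to a vertex $y$, then $Q$ can be drawn in a disk with $r,x,y$ on its boundary. Every vertex of $Q$ still reaches one of $r,x,y$ and is reached from one of them. In $H$, no vertex outside $Q$ other than $r$ is adjacent to $Q$, so the reattached legs are not blocked. Hence $Q$ can be used in the following ways, each of which keeps all its links.

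- If a directed path through $Q$ joins an entering leg to a leaving leg, we split the order between these two legs. Then $Q$ realizes any bypass with root $r$ between non-port vertices. It is drawn, possibly reflected, in a thin neighborhood of the edges at $z$.
- If a directed path through $Q$ leads from an entering leg to $r$, we attach all legs to $x$. Then $Q$ realizes any bypass with root $r$ from a non-port vertex $x$ to $r$. The reverse direction is symmetric.
- In any case, $Q$ can be *parked*. For each port $r$ we fix in advance an arc of some $B_e$ joining $r$ to a vertex $a_r\notin\{u,v\}$, and call $e$ an *anchor*. Such an arc exists because $r$ has degree at least three in $S$. We attach all legs to $a_r$ and draw $Q$ along this arc. A cluster without a root uses $a_u$.

Realizing a bypass, or parking a cluster, preserves planarity and strong connectivity.

**Step 2: Simplifying the plain faces.** Consider in turn each plain face $F$ of $B$, with $s$ and $t$ as in Lemma 10(b). The contents of $F$ are clusters and *chords*, that is, links with both ends on $F$. We remove them and insert new contents so that $t$ still reaches $s$. Then all vertices of $F$ remain in one strong component, so the whole graph remains strongly connected.

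Let $P$ be a path from $t$ to $s$, which is trivial if $s=t$. A *pass* is a subpath of $P$ that is drawn inside $F$ and meets the boundary of $F$ exactly in its ends. A pass is a chord or runs through a cluster.

*Case 1: All passes are chords.* If none of them is blocked, we keep them. Otherwise one of them has an end $w$ at which a token was dissolved from $F$. If this is the only pass, we replace it by a token bypass with root $w$ and the same ends, which has cost one. If there are several passes, we replace them all by a token bypass from $t$ to $s$ with root $w$, which has cost at most two.

*Case 2: Some pass runs through a cluster $Q$.* By symmetry, assume that the port of $F$, if there is one, is $s$. Let the last pass lead from $x$ to $y$. The rest of $P$ leads from $y$ to $s$ without using the contents of $F$.

- If $y$ is not a port, then no pass has a port as an end. We insert a bypass from $t$ to $y$, to be realized by $Q$.
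- If $y$ is the port $s$ and the last pass runs through a cluster, we insert a bypass from $t$ to $s$, to be realized by that cluster.
- If $y$ is the port $s$ and the last pass is a chord, then the pass through $Q$ has non-port ends and $x\ne t$. We insert a bypass from $t$ to $x$, to be realized by $Q$, and keep the chord $xs$. If this chord is blocked, a token at $x$ was dissolved from $F$, and we replace the chord by a token bypass of cost one.

In every case the new contents can be drawn in $F$, and they do not increase the number of links that will eventually be needed. Clusters that realize no bypass are set aside to be parked. Finally, we realize those token bypasses whose root is not a vertex of $S$, and put back all other dissolved tokens with such a root. The graph now contains
$$A=W\cup\bigcup_{e\ne e_0}H_e .$$

**Step 3: Using the markings.** The current graph is a completion of every plain piece $H_e$. Condition C2 holds because $B$ is 2-connected. Condition C1 holds because each bypass arc at $\operatorname{int}H_e$ is paid for by a leg or by a unit of cost. We improve the graph for each plain piece in turn, so that all link ends in $\operatorname{int}H_e$ lie in $M_e$.

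Each bypass keeps its two arcs, since the graph stays strongly connected. An end in $\operatorname{int}H_e$ stays in $\operatorname{int}H_e$, so kinds and costs do not change. We drop bypasses whose ends now coincide, as well as duplicates of links and bypasses. Call the result $G^*$.

### 5.3 Moves and Footprints

An *item* is either an edge outside $A$ with both ends in $A$, or a connected component outside $V(A)$ together with its incident edges. Its *contacts* are the vertices of $S$ at which it has an edge, and the edges $e$ of $S$ such that it has an edge at $\operatorname{int}H_e$. For $e_0$ we use the inner vertices of $W$. A *move* is a bypass or a link with both ends in $K$. Every move is an item, and the other items are called *fixed*.

**Lemma 11.** *The graph $G^*$ is planar and strongly connected, and it has at most $k$ moves. The contacts of each item consist of at most one edge $e$ and ends of $e$, or lie in the zone of one face $\varphi$. For a fixed item, $e$ or $\varphi$ can be chosen to be special.*

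*Proof.* Each move accounts for at least one link of $G$. After Step 2, every item is drawn in a face of $B$, and the items in plain faces are moves. The statement is clear for items in inner faces of some $B_e$.

For an item in a face corresponding to $\varphi$, it follows from Step 1. Indeed, ports and special edges of $\varphi$ lie in its zone, and Step 2 uses only breakpoints, existing link ends and roots of tokens.

In Step 3, each new edge at $\operatorname{int}H_e$ either is a link with both ends in $H_e$, or replaces an edge between $\operatorname{int}H_e$ and the same outside vertex. So the statement is preserved. ∎

Let $C_e$ consist of the ends of $e$ and, if $e$ is plain, the set $M_e$. Let $C_\varphi$ consist of the vertices in the zone of $\varphi$ and the sets $C_e$ of the edges in that zone. Let $\mathcal M$ be the list of all possible moves whose ends and root lie in a single set $C_e$ or $C_\varphi$. It comprises the unblocked links with an end in $\operatorname{int}H$, the cluster bypasses, and the token bypasses whose root is a non-port vertex of $S$ with a token. The list does not depend on $G$, and by Lemma 11 it contains every move of $G^*$.

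The *footprint* of an item of $G^*$, or of a move in $\mathcal M$, is a set of edges and faces of $S$, defined as follows.

- If its only contact is a single vertex, the footprint is empty.
- Otherwise, if its contacts lie among an edge $e$ and the ends of $e$, the footprint is $\{e\}$.
- Otherwise, the footprint consists of the unique face containing all contacts and of the edges among the contacts.

Each edge or face lies in the footprint of $2^{O(k^2)}$ moves of $\mathcal M$. Let $R_0$ consist of the special faces and the edges in their zones, which include all special edges. By Lemma 11, the footprint of every fixed item is contained in $R_0$.

**Lemma 12.** *Let $\mathcal A$ and $\mathcal B$ be sets of items such that no footprint in $\mathcal A$ meets a footprint in $\mathcal B$. If $A+\mathcal A$ and $A+\mathcal B$ are planar, then so is $A+\mathcal A+\mathcal B$.*

*Proof.* Items with an empty footprint hang from a single vertex and can be added at the end, so assume that there are none. Consider a plane drawing of $A+\mathcal A$. For an edge $e$, let $A_e$ consist of $H_e$ (or $W$, for $e_0$) and the items with footprint $\{e\}$.

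The skeleton stays connected when the ends of $e$ are deleted, so the rest of the drawing lies in one face of $A_e$. Hence, after a deformation and possibly a reflection, the drawing follows a fixed drawing of $S$ in the following sense. Each $A_e$ lies in a thin lens around $e$. Every other item lies in the face in its footprint, except for edges that enter the lenses of its contacts.

The same holds for $A+\mathcal B$. Take the lenses and faces that occur in footprints of $\mathcal A$ from the first drawing, and all others from the second. ∎

### 5.4 The Algorithm

Let $N\in2^{O(k^2)}$ bound the number of moves of $\mathcal M$ whose footprint meets $R_0$ or the footprint of one of any $k$ given moves. We construct two families by Proposition 3.

- The first consists of $2^{O(k^3)}n^{O(1)}$ subsets of $\mathcal M$. For any two disjoint sets of at most $k$ and at most $N$ moves, some member contains the first set and avoids the second. To obtain it, take $r=k+N$ and, for each map, the preimages of all sets of at most $k$ values.
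- The second consists of colorings, with $4k^2$ colors, of the free tokens rooted in $V(S)$. Any $2k$ tokens receive distinct colors in one of them.

Let $T_0$ consist of the ports and the sets $C_\varphi$ of the special faces. For each set $\mathcal L$ of the first family and each coloring of the second, we proceed as follows.

1. Partition $\mathcal L$ into *groups*, the connected components of the relation "the footprints intersect". Discard each group whose addition makes $A$ nonplanar. Moves do not touch the inner vertices of $W$, so we can test this with a single edge $uv$ in place of $W$. Let $\mathcal L'$ be the set of remaining moves.
2. Give all links one common *label*, and label each cluster bypass by its kind. A token bypass may carry any label consisting of its cost and the color of a token at its root. For all $a,b\in T_0$ and every sequence of at most $k$ labels, find one walk from $a$ to $b$ in $K+\mathcal L'$ whose moves can carry exactly this sequence, if there is one. This is a search in at most $k+1$ copies of $K$.
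3. *Select* the ports, the anchors, the zones of the special faces, the contacts of all moves on the walks found, and the ends of all edges selected in this way. Output the set that contains $M_e$ for each selected edge $e\ne e_0$, and $\{w\}\cup M^w$ for each selected vertex $w\notin\{u,v\}$.

### 5.5 Correctness and Running Time

**Lemma 13.** *The algorithm is an R-node subprocedure. It runs in time $2^{O(k^3)}n^{O(1)}$ and returns sets of size $2^{O(k^2)}$.*

*Proof.* We have $|T_0|\in2^{O(k^2)}$, and there are $k^{O(k)}$ label sequences. This gives both bounds. It remains to show that the returned family is adequate. Let $G$ be a completion of $H$, let $G^*$ be as in Section 5.2, and let $X^*$ be its set of moves.

*Choosing the iteration.* Let $R$ be the union of $R_0$ and the footprints of $X^*$. Consider an iteration in which $\mathcal L$ contains $X^*$ and no other move whose footprint meets $R$, and in which the free tokens at vertices of $S$ that contain link ends of $G$ have distinct colors.

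Each group is either contained in $X^*$ or has all its footprints disjoint from $R$. Groups of the first kind are not discarded, since $G^*$ is planar. All items of $G^*$ have their footprints in $R$. Adding the other remaining groups one at a time, Lemma 12 shows that $G^*+\mathcal L'$ is planar.

*Exchanging walks.* Regard each bypass of $G^*$ as a single arc and ignore the silent edges. Apply Lemma 6 with $X=X^*$, and with $T$ consisting of $T_0$ and all vertices outside $K$. Its hypothesis holds by Lemma 9(b).

By Lemma 11 and Step 3, every vertex of $K$ that is touched by a fixed item lies in $T_0$. Hence a vertex outside $T$ is incident only to arcs of $K$ and to moves. It follows that each walk given by Lemma 6 that contains a move lies in $K+X^*$ and has both ends in $T_0$.

Label each token bypass of $X^*$ using the color of the token it came from. For each walk containing a move, the algorithm has found a walk with the same ends and the same label sequence. Let $G^{**}$ be obtained from $G^*$ by deleting $X^*$ and adding the moves of these new walks.

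The graph $G^{**}$ is planar, because it is a subgraph of $G^*+\mathcal L'$. Its vertices in $T$ reach one another, since the walks without moves are unaffected. By Lemma 9(b), it is strongly connected.

*Returning to a completion.* The old walks use each move of $X^*$ at most once in total. We can therefore assign to the moves of $G^{**}$ distinct counterparts in $X^*$ with the same labels.

Realize each cluster bypass by the cluster of its counterpart, which is possible because the kinds agree. Realize each token bypass by a token at its root that has the color in its label. These colors are distinct, and they differ from the colors of the free tokens at vertices of $S$ that are still present in $G^{**}$. So no token is used twice. Park all remaining clusters and put back all remaining tokens.

The result $G'$ is planar and strongly connected, contains $H$, and has no blocked link. Every cluster has been restored with all its edges, and only the ends of legs inside $\operatorname{int}H$ have moved. Links and token bypasses cost no more than their counterparts. None of Steps 1–3 increased the number of links or added a stub at a vertex outside $H$. Thus $G'$ is a completion of $H$ that improves $G$.

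Every link end of $G'$ in $\operatorname{int}H$ lies in $H_e$ for a selected edge $e$, or in $H^w$ for a selected vertex $w$. For fixed items this follows from Lemma 11, and for realized moves and parked clusters it follows from the selection. Improve $G'$ for each of these pieces in turn, using its marking. Afterwards all link ends in $\operatorname{int}H$ lie in the set output by this iteration. ∎

Lemmas 8 and 13, together with Observation 1, give our main result.

**Theorem 14.** *Planar Strong Connectivity Augmentation can be solved deterministically in time $2^{O(k^3)}n^{O(1)}$ on every planar digraph with $n$ vertices, both when opposite arcs are allowed and in the oriented version. If a solution exists, the algorithm returns one.*

## 6 Concluding Remarks

Theorem 14 shows that strong connectivity augmentation remains fixed-parameter tractable when the embedding may be chosen freely. The dependence on $k$ is larger than the single-exponential bound known for a fixed embedding [3]. Most of the loss comes from Lemma 7, which distinguishes all reachability relations among the stubs. We do not know whether time $2^{O(k)}n^{O(1)}$ is possible, or whether the problem has a polynomial kernel.

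Another question concerns the number of terminal components, which is at most $2k$ in a yes-instance but can be much smaller. The number of special faces depends only on this smaller quantity, whereas the size of the zones and the choice of compatible moves depend on $k$. Is the problem fixed-parameter tractable in the number of terminal components alone?
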